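\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\mX}{\mathsf{X}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\eps}{\varepsilon}
\newcommand{\convd}{\overset{d}{\longrightarrow}}
\newcommand{\convp}{\overset{p}{\longrightarrow}}

\title[Scaling limits of enriched trees with small patches]{The scaling limits of random enriched trees\\ with small patches}
\author{Claude}
\date{Autonomous unpublished manuscript}

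\begin{document}

\begin{abstract}
We determine all Gromov--Hausdorff scaling limits of metric spaces glued from independent random patches along a simply generated tree, provided that the largest patch is negligible. The weight sequence and the laws of the patches are arbitrary. A non-trivial limit exists if and only if the offspring law is critical and attracted to a stable law of index $\alpha\in(1,2]$, and the patches satisfy a tail condition and a condition on a truncated mean. The limit is then the $\alpha$-stable tree. This replaces the exponential moments in Stufler's scaling limit for enriched trees by necessary and sufficient conditions, and it contains a converse to the theorems of Aldous and Duquesne. We give applications to block-weighted graphs and to decorated stable trees.
\end{abstract}

\maketitle

\section{Introduction and main results}

Many random graphs and maps consist of pieces arranged along a random tree. Stufler \cite{St20} studied them in the common framework of random $\cR$-enriched trees, and obtained local limits, limits for component sizes, and a scaling limit. The present work concerns the scaling limit. In its setting, each vertex of a simply generated tree $\cT_n$ receives an independent random semi-metric on the set formed by itself and its children. We call these semi-metrics \emph{patches}. Gluing them yields a space $\mX_n$. By \cite[Thm.~6.60]{St20}, $n^{-1/2}\mX_n$ converges to a multiple of the Brownian tree. The proof requires a critical offspring law with exponential moments, and patches whose diameter is dominated by a sum of independent exponentially integrable variables, one for each child.

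We solve the corresponding domain of attraction problem. As in the classical theory for sums of independent variables, we ask that no single piece be visible in the limit. We assume nothing else.

\emph{The domain of attraction.} Suppose that all patches have radius $o_p(a_n)$. Theorem~\ref{te:main} states that $a_n^{-1}\mX_n$ has a non-trivial Gromov--Hausdorff limit if and only if the offspring law is critical and attracted to a stable law of some index $\alpha\in(1,2]$, and
\[
n\,\P(D>\eps a_n)\to0\quad\text{for all }\eps>0,\qquad\qquad \frac{h_n}{a_n}\,\E[\min(\eta,a_n)]\to c\in(0,\infty).
\]
Here $h_n$ is the scale of the height of $\cT_n$, $D$ is the radius of a typical patch, and $\eta$ is the length of a typical edge. The limit is $c$ times the $\alpha$-stable tree, and the convergence holds jointly with the uniform measure. Theorem~\ref{te:auto} adds that, for such offspring laws, Gromov--Hausdorff--Prokhorov convergence to the $\alpha$-stable tree already forces the patches to be small.

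Sufficient conditions beyond \cite{St20} are known in special cases. For independent and identically distributed edge lengths, the sharp tail condition at scale $h_n$ is due to Janson and Marckert \cite{JM} and, for stable branching, to Marzouk \cite{Ma}. Addario-Berry, Donderwinkel, Goldschmidt and Mitchell \cite{ADGM} describe the fluctuations for dependent displacements, with uniform convergence under a third moment condition on the offspring. Kortchemski and Richier \cite{KR} treat looptrees in the Gaussian domain. For block-weighted planar maps, Fleurat and Salvy \cite{FS} found the $3/2$-stable tree at a critical point. The closest work is the recent phase diagram of Stufler \cite{St26} for planar maps whose block weights depend only on the block size. It includes the finite variance case, stable trees for $\alpha>5/4$, and a logarithmic correction at $\alpha=5/4$. All of these works assume that the offspring law is attracted to a stable law. In Theorem~\ref{te:main} this is a conclusion, and the patches are arbitrary.

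\emph{Simply generated trees.} If all edges have length one, we find that the theorems of Aldous \cite{Al} and Duquesne \cite{Du} exhaust the weight sequences for which $\cT_n$ has a non-trivial compact scaling limit. We are not aware of an earlier proof of this converse.

\emph{Random graphs.} The Brownian limit, known for subcritical classes from \cite{PSW} and \cite{St20}, holds for every block-weighted graph whose offspring law is critical with finite variance. We also show that the critical block-weighted planar graphs of Kang, Salvy and Wdowinski \cite{KSW} converge to the $3/2$-stable tree.

\emph{Decorated stable trees.} If a patch with $k$ children has diameter of order $k^\gamma$ with $\gamma>\alpha-1$, the patches survive in the limit, as shown by S\'enizergues, Stef\'ansson and Stufler \cite{SSS}. So the hypothesis on the largest patch cannot be omitted from Theorem~\ref{te:main}. The range $\gamma\le\alpha-1$ was left aside in \cite[Rem.~1.1]{SSS}, with $\gamma=\alpha-1$ posed as an open case. It was settled for planar maps in \cite{St26}. We treat general decorations under a uniform moment bound.

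\subsection*{Plan of the paper}
Section~\ref{sec:back} collects the results on simply generated trees that we use. Section~\ref{sec:results} defines the model and states the theorems and their applications. Section~\ref{sec:proofs} contains the proofs. Sufficiency rests on a maximal inequality that is valid for every collection of patches. For necessity, we recover the uniform measure from the metric, and deduce that one probability concerning three random vertices converges. A differential equation for the generating series then shows that this probability determines the domain of attraction.

\subsection*{Notation}
The root of a tree is $o$, and $|v|$ is the generation of a vertex $v$. We write $u\preceq v$ if $u$ is an ancestor of $v$ or equal to $v$, and $u\prec v$ if moreover $u\ne v$. The last common ancestor is $u\wedge v$. The fringe subtree of $\cT_n$ at $v$ is $\cT_n^v$. Throughout, $U_1,U_2,\ldots$ are independent uniform vertices of $\cT_n$. We write $aX$ for the space $X$ with all distances multiplied by $a$. The abbreviations GH and GHP refer to the pointed Gromov--Hausdorff and Gromov--Hausdorff--Prokhorov topologies on compact spaces. The symbols $o_p$ and $O_p$ have their usual meaning.

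\section{Background on simply generated trees}
\label{sec:back}

\subsection{Weight sequences}
Let $\w=(\omega_k)_{k\ge0}$ be non-negative, with $\omega_0>0$ and $\omega_k>0$ for some $k\ge2$. The weight of a plane tree is the product of the $\omega_k$ over the outdegrees $k$ of its vertices. Let $Z_n$ be the total weight of the trees with $n$ vertices, and draw $\cT_n$ among them with probability proportional to its weight. We call $n$ \emph{admissible} if $Z_n>0$, and take all limits along admissible $n$. A large $n$ is admissible if and only if $n\equiv1$ modulo $\mathsf{span}(\w)=\gcd\{k:\omega_k>0\}$.

The following facts are in Janson's survey \cite{Ja}. The series $Z(z)=\sum_nZ_nz^n$ has a finite radius of convergence $\rho$. If $\rho>0$, then $\tau=Z(\rho)$ is finite and $\pi_k=\rho\tau^{k-1}\omega_k$ is the law of a variable $\xi$ with $\E\xi\le1$. In this case $\cT_n$ is a $\xi$-Galton--Watson tree conditioned on having $n$ vertices, and the size of the unconditioned tree has generating function $Z(\rho z)/\tau$. The sequence $\w$ has \emph{type I} if $\rho>0$ and $\E\xi=1$.

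For every $\w$, the fringe subtree at a uniform vertex converges in distribution to an almost surely finite tree \cite[Thm.~7.12]{Ja}. In particular,
\begin{equation}\label{eq:fringe}
|\cT_n^{U_1}|=O_p(1)\qquad\text{and}\qquad\P(U_1\preceq U_2)\to0 .
\end{equation}

\subsection{Stable trees}
Let $\alpha\in(1,2]$, and let $S_n$ be a sum of $n$ independent copies of $\xi$. We write $\w\in\cD_\alpha$ if $\w$ has type I and there are $b_n>0$ such that $(S_n-n)/b_n\convd Y$, where $\E e^{-\lambda Y}=e^{\lambda^\alpha}$ for $\lambda\ge0$. We then set
\[
h_n=n/b_n .
\]
We use the following classical facts \cite[Ch.~1 and 8]{BGT}. A type I sequence belongs to $\cD_\alpha$ if and only if $\E[(1-u)^\xi]-1+u$ varies regularly with index $\alpha$ as $u\downarrow0$. In that case $h_n$ varies regularly with index $1-1/\alpha$, and
\begin{equation}\label{eq:tail}
\lim_{K\to\infty}\limsup_{n\to\infty}\,h_n\,\E[\xi;\xi>Kb_n]=0 .
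\end{equation}
If $\alpha<2$, then $\P(\xi>x)$ varies regularly with index $-\alpha$, and $n\P(\xi>b_n)$ has a positive finite limit. The density $g$ of $Y$ is bounded, continuous and positive on $\mathbb R$. By the local limit theorem \cite[Thm.~4.2.1]{IL}, uniformly for multiples $x$ of $\mathsf{span}(\w)$,
\begin{equation}\label{eq:llt}
b_n\P(S_n=x)=\mathsf{span}(\w)\,g\big((x-n)/b_n\big)+o(1).
\end{equation}

For $\w\in\cD_\alpha$, the theorems of Aldous \cite{Al} and Duquesne \cite{Du} give
\begin{equation}\label{eq:duq}
h_n^{-1}\cT_n\convd\bT_\alpha
\end{equation}
in the GHP sense, where $\cT_n$ carries the uniform measure and $\bT_\alpha$ is the $\alpha$-stable tree. (The result is often stated for span one. The lattice version is standard and is used in \cite{FS,St26}.) The measure on $\bT_\alpha$ has full support, has no atoms and is carried by the leaves, and the root is a leaf \cite{DLG}. We have $\bT_2=\sqrt2\,\bT_{\mathsf e}$, where $\bT_{\mathsf e}$ is coded by the standard Brownian excursion. If $\xi$ has variance $\sigma^2<\infty$, we may take $b_n=\sigma\sqrt{n/2}$.

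\section{Scaling limits of metric spaces based on enriched trees}
\label{sec:results}

\subsection{The model}
For each $k$ with $\omega_k>0$, let $\delta_k$ be a random semi-metric on $\{0,1,\ldots,k\}$. Its \emph{radius} is $D_k=\max_i\delta_k(0,i)$. Given $\cT_n$, each vertex $v$ of outdegree $k$ receives an independent copy of $\delta_k$, with $0$ standing for $v$ and $i$ for its $i$th child. This is the \emph{patch} at $v$. Let $d_n(u,v)$ be the least total length of a chain from $u$ to $v$ in which any two consecutive vertices lie in a common patch. The space $\mX_n$ is the vertex set with the semi-metric $d_n$, the root $o$ and the uniform measure. Points at distance zero are identified when we take limits. Let $\Delta_n$ be the largest radius of a patch in $\mX_n$.

This includes the model of \cite{St20}. For a weighted species $\cR^\kappa$, take $\omega_k=|\cR[k]|_\kappa/k!$, and let $\delta_k$ be the semi-metric attached to an $\cR$-structure of size $k$ drawn according to its weight \cite[Lem.~6.1]{St20}.

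If $\w$ has type I, let $\delta_\xi$ be a patch of random size $\xi$, and let $D$ be its radius. Since $\E\xi=1$, the formula
\[
\P(\eta\in\cdot\,)=\E\Big[\sum_{i=1}^{\xi}\mathbf 1\{\delta_\xi(0,i)\in\cdot\,\}\Big]
\]
defines a random variable $\eta\ge0$.

\subsection{The domain of attraction}

\begin{theorem}[Scaling limits with small patches]\label{te:main}
Let the weight sequence $\w$, the patches $(\delta_k)_k$ and the numbers $a_n>0$ be arbitrary. The following are equivalent.
\begin{enumerate}
\item $\Delta_n=o_p(a_n)$, and $a_n^{-1}\mX_n$ converges in distribution in the GH sense to a space that is not almost surely a single point.
\item There are $\alpha\in(1,2]$ and $c\in(0,\infty)$ such that $\w\in\cD_\alpha$ and
\begin{gather}
n\,\P(D>\eps a_n)\to0\quad\text{for all }\eps>0,\tag{A}\label{eq:A}\\
c_n:=\frac{h_n}{a_n}\,\E[\min(\eta,a_n)]\to c.\tag{B}\label{eq:B}
\end{gather}
\end{enumerate}
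In this case
\begin{equation}\label{eq:unif}
\max_{u,v\in\cT_n}\Big|\frac{d_n(u,v)}{a_n}-c\,\frac{d_{\cT_n}(u,v)}{h_n}\Big|\convp0,
\end{equation}
and $a_n^{-1}\mX_n\convd c\,\bT_\alpha$ in the GHP sense.
\end{theorem}

If the index is prescribed, no assumption on $\Delta_n$ is needed.

\begin{theorem}[A stable limit forces small patches]\label{te:auto}
Let $\w\in\cD_\alpha$ and $c\in(0,\infty)$. Then $a_n^{-1}\mX_n\convd c\,\bT_\alpha$ in the GHP sense if and only if \eqref{eq:A} and \eqref{eq:B} hold.
\end{theorem}

The proof of Theorem~\ref{te:auto} uses the measure, and we do not know whether GH convergence suffices there.

\subsection{Applications}

\begin{corollary}[A converse to the theorems of Aldous and Duquesne]\label{co:conv}
For any weight sequence, $a_n^{-1}\cT_n$ has a GH limit that is not almost surely a point if and only if $\w\in\cD_\alpha$ for some $\alpha\in(1,2]$ and $h_n/a_n$ has a positive finite limit.
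\end{corollary}

The next result is the optimal form of \cite[Thm.~6.60]{St20} at scale $\sqrt n$.

\begin{corollary}[Finite variance]\label{co:fv}
Let $\w$ have type I and let $\xi$ have variance $\sigma^2<\infty$. Then $n^{-1/2}\mX_n$ converges in the GHP sense to a positive multiple of the Brownian tree if and only if
\[
0<\E\eta<\infty\qquad\text{and}\qquad\P(D>x)=o(x^{-2})\quad\text{as }x\to\infty.
\]
The limit is $(2\E\eta/\sigma)\,\bT_{\mathsf e}$. The conditions hold if $\E\eta>0$ and each $D_k$ is stochastically dominated by a sum of $k$ independent copies of a fixed square-integrable variable $\chi\ge0$.
\end{corollary}

In a block-weighted connected graph or outerplanar map, the patch at a vertex with $k$ children is a connected graph on $k+1$ vertices, so it has a spanning tree with $k$ edges. Hence these models converge to the Brownian tree whenever $\w$ has type I and finite variance. This holds for the graph distance, and for first-passage percolation with independent copies of a positive square-integrable edge length.

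\begin{corollary}[Patches of polynomial diameter]\label{co:poly}
Let $\w\in\cD_\alpha$, $\E\eta>0$ and $p>\alpha/(\alpha-1)$.
\begin{enumerate}
\item If $\E D^p<\infty$, then $\E\eta<\infty$ and $h_n^{-1}\mX_n\convd\E\eta\cdot\bT_\alpha$. The same conclusion holds if $\E D_k^p=O(k^{p\gamma})$ for some $\gamma<\alpha-1$.
\item Let $\alpha<2$ and $\gamma=\alpha-1$. Suppose that $\E D_k^p=O(k^{p\gamma})$, and that the mean distance $m_k=k^{-1}\sum_{i=1}^k\E\delta_k(0,i)$ satisfies $m_k\sim\lambda k^\gamma$ with $\lambda>0$. Then
\[
a_n^{-1}\mX_n\convd\bT_\alpha\qquad\text{for}\qquad a_n=h_n\sum_{k\le b_n}k\pi_km_k .
\]
If $\pi_k\sim Ck^{-\alpha-1}$, then $a_n\sim(\lambda C/\alpha)\,h_n\log n$.
\end{enumerate}
All limits hold in the GHP sense.
\end{corollary}

Let $\mathsf G_n$ be a connected labelled planar graph on $n$ vertices, drawn with probability proportional to $u^{\#\text{blocks}}$ and rooted at a uniform vertex. We take for $u$ the critical value $u_C\approx24.837$ of \cite{KSW}.

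\begin{corollary}[Critical block-weighted planar graphs]\label{co:planar}
With the graph distance and the uniform measure, $n^{-1/3}\mathsf G_n$ converges in the GHP sense to a positive multiple of $\bT_{3/2}$.
\end{corollary}

Finally, the total variation limit \cite[Thm.~6.3]{St20} extends to metric balls. Let $\hat\mX$ be glued from independent patches along Kesten's tree, the local limit of $\cT_n$. The ball of radius $r$ consists of the vertices within distance $r$ of the root, together with their patches.

\begin{corollary}[Local approximation]\label{co:loc}
Suppose that the conditions of Theorem~\ref{te:main} hold and $\mathsf{span}(\w)=1$. If $r_n=o(a_n)$, then the total variation distance between the balls of radius $r_n$ in $\mX_n$ and in $\hat\mX$ tends to zero.
\end{corollary}

\section{Proofs}
\label{sec:proofs}

\subsection{Tools for arbitrary weight sequences}
The \emph{length} of an edge of $\cT_n$ is the distance between its ends in the patch of the parent. The height $H(v)=d_n(o,v)$ is the total length of the path from $o$ to $v$. Put
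\[
(u|v)=\tfrac12\big(H(u)+H(v)-d_n(u,v)\big),\qquad\tilde d_n(u,v)=H(u)+H(v)-2H(u\wedge v).
\]
If $u\preceq v$, then $(u|v)=H(u)$. Otherwise, let $w$ be the child of $u\wedge v$ with $w\preceq u$. The triangle inequality in the patch at $u\wedge v$ gives
\begin{equation}\label{eq:gromov}
H(u\wedge v)\le(u|v)\le H(w),\qquad\text{and hence}\qquad0\le\tilde d_n-d_n\le2\Delta_n .
\end{equation}

Suppose that $U_1\not\preceq U_2$, and let $w$ be the child of $U_1\wedge U_2$ with $w\preceq U_1$. Removing $\cT_n^w$ leaves a \emph{context}: a tree with one hole, and with a marked vertex $U_2$ that is the parent of the hole or a descendant of this parent. The weight of the tree factorises. Therefore:
\begin{itemize}
\item[(BP)] Given the context, its patches and $N=|\cT_n^w|$, the space on $\cT_n^w$ is distributed as $\mX_N$, and $U_1$ is a uniform vertex of it. If we also condition on $U_3\in\cT_n^w$, then $U_3$ is a second independent uniform vertex.
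\end{itemize}

Label the vertices of $\cT_n$ uniformly at random by $1,\ldots,n$. We write $\P^*$ and $\E^*$ for conditioning on the list of patches, ordered by label. This list determines the outdegree $k_i$ of each vertex $i$. A \emph{slot} is a pair $(i,j)$ with $1\le j\le k_i$. The $n-1$ slots correspond to the edges, and their lengths are determined by the list. By the cycle lemma, there are $r(N-1)!$ ordered forests of $r$ plane trees on $N\ge1$ labelled vertices with prescribed outdegrees summing to $N-r$. Under $\P^*$ the tree is uniform among the $(n-1)!$ labelled plane trees with outdegrees $(k_i)$.

The first lemma is a form of the line-breaking description of random trees, compare \cite{ABHK,AD}.

\begin{lemma}\label{le:line}
Under $\P^*$, the sequence of slots on the path from $o$ to a fixed label $v$ is distributed as an initial segment, of random length, of a uniform ordering of all slots.
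\end{lemma}

\begin{proof}
Stop the ordering just before the first slot that belongs to $v$ or to a vertex already seen, or at its end if there is no such slot. Fix slots $s_1,\ldots,s_l$ belonging to distinct vertices other than $v$. Let $r$ be the number of remaining slots of these vertices and of $v$, and let $N=n-1-l$. If $N\ge1$, the stopped ordering equals $(s_1,\ldots,s_l)$ with probability $\frac{N!}{(n-1)!}\cdot\frac rN$. By the forest formula, this is also the proportion of trees in which this sequence leads to $v$. If $N=0$, both probabilities equal $1/(n-1)!$.
\end{proof}

Let $\bar m$ be the mean length of the slots, and let $N(x)$ be the number of patches with radius larger than $x$.

\begin{lemma}[Maximal inequalities]\label{le:max}
Let $L\le(n-1)/2$ be a positive integer and $0<\theta\le1$. For each label $v$,
\begin{equation}\label{eq:max1}
\E^*\Big[\max_{u\preceq v,\ |u|\le L}\big(H(u)-\bar m|u|\big)^2\Big]\le16L\bar m\Delta_n .
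\end{equation}
Moreover,
\begin{equation}\label{eq:max2}
\E^*\Big[\max_{u:\ |u|\le L}\big(H(u)-\bar m|u|\big)\Big]\le2\theta L\bar m+\frac5\theta\int_0^\infty\log(1+N(x))\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Give the slots any values, with mean $p$, and let $C_l$ be the sum of the first $l$ values in a uniform ordering. Then $M_l=(C_l-lp)/(n-1-l)$, $0\le l\le L$, is a martingale \cite{Se}. The expectation of a convex function of $C_L$ is at most what it would be for sampling with replacement \cite[Thm.~4]{Ho}.

If the values are the lengths, then $\operatorname{Var}C_L\le L\bar m\Delta_n$. Doob's inequality and $n-1-L\ge(n-1)/2$ give $\E^*\max_{l\le L}(C_l-lp)^2\le16L\bar m\Delta_n$. Lemma~\ref{le:line} yields \eqref{eq:max1}.

Now fix $x>0$, and give a slot the value $1$ if it is longer than $x$ and $0$ otherwise. Write $p=p_x$. Doob's inequality for $\exp(\theta(n-1-L)M_l)$ and the bound $e^\theta-1-\theta\le\theta^2$ give, for $t>0$,
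\[
\P^*\Big(\max_{l\le L}(C_l-lp)\ge t\Big)\le\exp(\theta^2Lp-\theta t/2).
\]
Let $C_x(u)$ count the edges longer than $x$ on the path to $u$. Let $\mathcal A$ be the set of the $N(x)$ vertices whose patch has radius larger than $x$, and suppose that $N(x)\ge1$. Let $\Phi$ be the maximum of $0$ and of the numbers $C_x(u)-p|u|$ for $u\in\mathcal A$ with $|u|\le L$. By Lemma~\ref{le:line} and a union bound, $\P^*(\Phi\ge t)\le N(x)\exp(\theta^2Lp-\theta t/2)$. Hence
\[
\E^*\Phi\le2\theta Lp+\tfrac2\theta\big(1+\log N(x)\big).
\]
If a vertex $u$ has no strict ancestor in $\mathcal A$, then $C_x(u)=0$. Otherwise $C_x(u)\le C_x(u')+1$ for the last such ancestor $u'$. So $C_x(u)-p|u|\le1+\Phi$ whenever $|u|\le L$. Since $3+2\log N\le5\log(1+N)$ for $N\ge1$, we obtain
\[
\E^*\max_{|u|\le L}\big(C_x(u)-p_x|u|\big)\le2\theta Lp_x+\tfrac5\theta\log(1+N(x)).
\]
This is trivially true if $N(x)=0$. Integrate over $x$, using $H(u)=\int C_x(u)\,dx$ and $\bar m=\int p_x\,dx$.
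\end{proof}

Consider the subtree spanned by $o,U_1,\ldots,U_k$. Its \emph{nodes} are the vertices $U_i\wedge U_j$, including the case $i=j$. Each of its other vertices has exactly one child in the subtree, and is called a \emph{link}. The length of a link is the length of the edge to that child. The \emph{segment} of a node is the maximal, possibly empty, chain of links immediately preceding it. Let $\ell_k$ be the least total length of a segment.

\begin{lemma}[Segments have comparable lengths]\label{le:seg}
Suppose that $\Delta_n=o_p(a_n)$. There is a constant $C(k)$ such that for all $s,t>0$
\[
\limsup_{n\to\infty}\P\big(H(U_1)>sa_n,\ \ell_k\le ta_n\big)\le C(k)\,t/s .
\]
\end{lemma}

\begin{proof}
There are $r\le2k-1$ segments. We may remove all links, each with its patch, its exit slot and the subtrees at its other slots, and reinsert them into the segments in any order. This partitions the configurations into classes, and the law is uniform on each class. Condition on the class, which determines the total length $\Lambda$ of the links. A uniform arrangement is obtained by giving the links and $r-1$ separators independent uniform positions in $[0,1]$.

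A given segment then occupies an interval of length $p$, with $\P(p\le2\eps)\le2r\eps$. Given $p$, the length of the segment has mean $p\Lambda$ and variance at most $p\Lambda\Delta_n$. By Chebyshev's inequality, the conditional probability of $\ell_k\le\eps\Lambda$ is at most $2r^2\eps+2r\Delta_n/(\eps\Lambda)$ when $\Lambda>0$. Since $\Lambda\ge H(U_1)-k\Delta_n$, we have $\Lambda\ge sa_n/2$ on the event $H(U_1)>sa_n$, up to probability $o(1)$. Take $\eps=2t/s$.
\end{proof}

\subsection{Proof of sufficiency in Theorem~\ref{te:main}}

\begin{lemma}\label{le:cont}
Let $\w\in\cD_\alpha$.
\begin{enumerate}
\item There is a constant $C$ with $\E N(x)\le Cn\,\P(D>x)$ for all $x$ and all large $n$.
\item Condition \eqref{eq:A} is equivalent to $\Delta_n=o_p(a_n)$.
\item If \eqref{eq:A} holds, then $\bar mh_n/a_n=c_n+o_p(1+c_n)$, and
\begin{equation}\label{eq:spine}
\max_{u\preceq U_1}\big|H(u)-\bar m|u|\big|=o_p\big((1+c_n)a_n\big).
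\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The list of patches consists of independent copies of $\delta_\xi$, conditioned on their sizes summing to $n-1$. Let $n'=\lceil n/2\rceil$. The law of any $n'$ given entries has density
\[
\P(S_{n-n'}=n-1-y)\big/\P(S_n=n-1)
\]
with respect to the unconditioned law, where $y$ is the sum of their sizes. By \eqref{eq:llt}, this density is bounded. For each $K$ it is also bounded away from zero on $|y-n'|\le Kb_n$, for large $n$. The first fact gives (1). Together they show that a sequence of events depending on $n'$ entries has probability tending to zero under one law if and only if it does under the other. This gives (2).

For (3), we first work with independent patches. Put
\[
V=\frac1{a_nb_n}\sum_{i=1}^{\xi}\min\big(\delta_\xi(0,i),a_n\big)\le\frac{\xi}{b_n}\min\Big(\frac D{a_n},1\Big),
\]
so that $n\E V=c_n$. For all $\eps,K>0$,
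\[
n\,\E[V;V>\eps]\le h_n\E[\xi;\xi>Kb_n]+Kn\,\P(D>\eps a_n/K).
\]
By \eqref{eq:tail} and \eqref{eq:A}, the left side tends to zero. Also $n\operatorname{Var}(V\mathbf 1\{V\le\eps\})\le\eps c_n$. So the sum of $n'$, or of $n-n'$, independent copies of $V$ equals $c_n/2+o_p(1+c_n)$. This transfers to each half of the conditioned list. When $\Delta_n\le a_n$, the sum over the whole list equals $(1-1/n)\bar mh_n/a_n$. This proves the first claim of (3).

Finally, $|U_1|=O_p(h_n)$ by \eqref{eq:duq}. For $L=\lceil Kh_n\rceil$, the right side of \eqref{eq:max1} is $o_p((1+c_n)a_n^2)$. This yields \eqref{eq:spine}.
\end{proof}

\begin{lemma}\label{le:entropy}
If $\w\in\cD_\alpha$ and \eqref{eq:A} and \eqref{eq:B} hold, then $\E\int_0^{a_n}\log(1+N(x))\,dx=o(a_n)$.
\end{lemma}

\begin{proof}
Let $\beta=(1-1/\alpha)/2$. We claim that there is a constant $C$ such that
\begin{equation}\label{eq:poly}
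n\,\P(D>ta_n)\le Ct^{-1/\beta}\qquad\text{for all $0<t<1$ and all large $n$.}
\end{equation}
The function $m(x)=\E\min(\eta,x)$ is non-decreasing, and $m(x)/x$ is non-increasing. Choose $k_0$ so that $c/2\le c_k\le2c$ for admissible $k\ge k_0$. If $k,n\ge k_0$ and $a_k>ta_n$, then
\[
\frac{c_k}{h_k}=\frac{m(a_k)}{a_k}\le\frac{m(ta_n)}{ta_n}\le\frac{c_n}{th_n},
\]
so that $h_k\ge th_n/4$. By Potter's bounds, after increasing $k_0$ there is $\kappa\in(0,1)$ such that $h_k<th_n/4$ whenever $k_0\le k\le\kappa t^{1/\beta}n$. All admissible $k$ in this range thus satisfy $a_k\le ta_n$.

If $\kappa t^{1/\beta}n$ exceeds a suitable constant, the range contains an admissible $k\ge\kappa t^{1/\beta}n/2$. Then $n\P(D>ta_n)\le(n/k)\,k\P(D>a_k)$, and $k\P(D>a_k)$ is bounded by \eqref{eq:A}. Otherwise $n=O(t^{-1/\beta})$. In both cases \eqref{eq:poly} follows.

By Jensen's inequality and Lemma~\ref{le:cont}(1), the expectation in the lemma is at most
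\[
a_n\int_0^1\log\big(1+Cn\P(D>ta_n)\big)\,dt .
\]
The integral tends to zero by \eqref{eq:A}, \eqref{eq:poly} and dominated convergence.
\end{proof}

\begin{proof}[Proof that (2) implies (1) and \eqref{eq:unif}]
By Lemma~\ref{le:cont}, $\Delta_n=o_p(a_n)$ and $\bar mh_n/a_n\convp c$. We show that
\begin{equation}\label{eq:height}
\max_v\big|H(v)-\bar m|v|\big|=o_p(a_n).
\end{equation}
Apply \eqref{eq:max2} with $L=\lceil Kh_n\rceil$. With high probability $N(x)=0$ for all $x\ge a_n$. So by Lemma~\ref{le:entropy} the right side is $(2\theta Kc+o_p(1))a_n$. By \eqref{eq:duq}, all vertices satisfy $|v|\le L$ with probability close to one if $K$ is large. As $\theta$ is arbitrary, Markov's inequality gives $\max_v(H(v)-\bar m|v|)=o_p(a_n)$.

For the other direction, fix $\eps>0$. The measure on $\bT_\alpha$ has full support. So by \eqref{eq:duq} there is $k$ such that, with probability at least $1-\eps$ for large $n$, each vertex $v$ is within tree distance $\eps h_n$ of some $U_j$ with $j\le k$. Put $u=v\wedge U_j$. By \eqref{eq:spine}, uniformly in $v$,
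\[
H(v)\ge H(u)\ge\bar m|u|-o_p(a_n)\ge\bar m|v|-\eps\bar mh_n-o_p(a_n).
\]
This proves \eqref{eq:height}. Together with \eqref{eq:gromov} and \eqref{eq:duq} it gives \eqref{eq:unif}. The spaces $\mX_n$ and $\cT_n$ have the same points, root and measure, so GHP convergence follows.
\end{proof}

\subsection{Three vertices determine the domain of attraction}
Let
\[
\cE_n=\{U_1\wedge U_2\prec U_1\wedge U_3\},\qquad q_n=\P(\cE_n).
\]
Permuting the indices produces three disjoint events of this form, so $q_n\le1/3$.

\begin{proposition}\label{pr:tauber}
Let $\w$ be arbitrary. If $q_n\to q>0$, then $\w\in\cD_\alpha$ for $\alpha=(1-q)/(1-2q)$.
\end{proposition}

\begin{proof}
Let $A=zZ'$ and $B=zA'$, so that $B$ has coefficients $B_n=n^2Z_n$. Let $C(z)=\sum_{j\ge1}C_jz^j$ be the generating series of contexts, counted by weight and number of vertices. The event $\cE_n$ says that $U_1\not\preceq U_2$ and $U_3\in\cT_n^w$, with $w$ as in (BP). Hence
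\begin{equation}\label{eq:coef}
[z^n]AC=\P(U_1\not\preceq U_2)\,B_n,\qquad[z^n]BC=q_n\,nB_n .
\end{equation}

\emph{Step 1: $\rho>0$ and $B(\rho)=\infty$.} Since $[z]A=B_1=\omega_0$, the first identity gives $C_j\le B_{j+1}/\omega_0$. Write $\beta_j=B_{j+1}$. For large $j$, the second identity gives
\[
\frac q2(j+1)\beta_j\le\beta_j+\frac1{\omega_0}\sum_{i=1}^{j-1}\beta_i\beta_{j-i}.
\]
So there are constants $J$ and $K$ with
\begin{equation}\label{eq:riccati}
j\beta_j\le K\sum_{i=1}^{j-1}\beta_i\beta_{j-i}\qquad\text{for all }j>J.
\end{equation}
Choose $M$ such that $\beta_j\le M^j/K$ for $1\le j\le J$. By induction this holds for all $j\ge1$, so $\rho>0$.

Let $P_N(x)=\sum_{j=1}^N\beta_jx^j$. By \eqref{eq:riccati}, $P_N'\le K'(1+P_N^2)$ on $[\rho,2\rho]$, where $K'$ does not depend on $N$. Thus $\arctan P_N$ is $K'$-Lipschitz on this interval. If $B(\rho)$ were finite, $\arctan P_N(\rho)$ would be bounded away from $\pi/2$. Then $P_N(\rho+\eps)$ would be bounded in $N$ for some $\eps>0$, contradicting the definition of $\rho$.

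\emph{Step 2: regular variation.} Since $B(\rho)=\infty$, \eqref{eq:coef} and \eqref{eq:fringe} imply that $AC\sim B$ and $BC\sim qzB'$ as $z\uparrow\rho$. Hence $B^2/A\sim qzB'$. For $a(s)=A(\rho e^{-s})$ we have $a'=-B$ and $a''=zB'$, evaluated at $z=\rho e^{-s}$. So $aa''/(a')^2\to1/q$ as $s\downarrow0$, and the positive function $y=-a/a'$ satisfies
\[
y'(s)\to(1-q)/q .
\]
In particular, $y$ has a finite limit at $0$. If this limit were positive, then $(\log a)'$, $a$ and $a'$ would all be bounded near $0$, contradicting $B(\rho)=\infty$. Therefore $y(s)\sim s(1-q)/q$. That is, $sa'(s)/a(s)\to-q/(1-q)$, and $a$ varies regularly at $0$ with index $-q/(1-q)=1/\alpha-1<0$.

It follows that the Galton--Watson tree has infinite mean size $A(\rho)/\tau$, so $\E\xi=1$. Moreover,
\[
u(s):=1-\frac{Z(\rho e^{-s})}{\tau}=\frac1\tau\int_0^sa(r)\,dr
\]
is continuous, increasing, and varies regularly with index $1/\alpha$. The branching equation $1-u=e^{-s}\E[(1-u)^\xi]$ gives
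\[
\E[(1-u)^\xi]-1+u=(e^s-1)(1-u)\sim s .
\]
As a function of $u$, the right side varies regularly with index $\alpha$. Hence $\w\in\cD_\alpha$.
\end{proof}

\subsection{Recovering the measure from the metric}
The next proof uses the leaves of the tree that remains after erasing a length $t$ from its extremities. For real trees, this operation is studied in \cite{EPW,DW}.

\begin{proposition}\label{pr:measure}
Assume (1) of Theorem~\ref{te:main}. For each $k$, the matrix of $\tilde d_n$-distances between $o,U_1,\ldots,U_k$, divided by $a_n$, converges in distribution. The limit of $H(U_1)/a_n$ is not almost surely zero.
\end{proposition}

\begin{proof}
Divide all lengths by $a_n$, so that $\Delta_n\convp0$. All distances in this proof refer to $\tilde d_n$, which has the same GH limit as $d_n$ by \eqref{eq:gromov}.

Let $\hgt(v)=\max_{x\succeq v}H(x)-H(v)$. Call $v$ a \emph{$t$-tip} if $\hgt(v)\ge t$ and all its children have $\hgt<t$. Distinct $t$-tips are incomparable, and $\hgt(v)<t+\Delta_n$ for each of them. Every vertex with $\hgt\ge t$ has a $t$-tip in its fringe subtree. So the number $J_t$ of $t$-tips is the largest size of an antichain of vertices with $\hgt\ge t$, and it is non-increasing in $t$. Highest points above distinct $t$-tips are at distance at least $2t$. By GH tightness, $J_t=O_p(1)$ for each $t>0$. Also $\hgt(U_1)\le|\cT_n^{U_1}|\Delta_n\convp0$ by \eqref{eq:fringe}, so
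\begin{equation}\label{eq:notanc}
\P(U_1\text{ is a strict ancestor of a $t$-tip})\to0 .
\end{equation}

For incomparable labels $u$ and $v$, the \emph{swap} exchanges the fringe subtrees at $u$ and $v$. It is an involution that preserves $\P^*$, and it puts $u$ at the former position of $v$ and conversely. If $v$ is a $t$-tip, it remains one, and $J_t$ changes by at most one. Indeed, only strict ancestors of the two positions can change their status. No strict ancestor of $v$ is a $t$-tip, and at most one strict ancestor of $u$ is.

\emph{Step 1: a tall tree has many tips.} Let $t\le s/4$ and $K\in\mathbb N$. Suppose that $\hgt(o)>s$ and $\Delta_n\le s/4$. On the path to a highest vertex, the last vertex with $\hgt\ge t$ has $H>s/2$. So some $t$-tip $v$ has $H(v)>s/2$. By \eqref{eq:notanc},
\[
\P(\hgt(o)>s,\,J_t\le K)\le o(1)+\sum_{v=1}^n\P\big(v\text{ is a $t$-tip},\ H(v)>s/2,\ J_t\le K,\ U_1\not\prec v\big).
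\]
If $v\preceq U_1$, then $H(U_1)>s/2$. If $v$ and $U_1$ are incomparable, we swap them. So each summand is at most $\P(v\text{ is a $t$-tip},\,H(U_1)>s/2,\,J_t\le K+1)$, and
\begin{equation}\label{eq:swap}
\P(\hgt(o)>s,\,J_t\le K)\le o(1)+(K+1)\,\P\big(H(U_1)>s/2,\,J_t\le K+1\big).
\end{equation}
If $H(U_1)\convp0$, then \eqref{eq:swap} and $J_t=O_p(1)$ give $\hgt(o)\convp0$. This is excluded by assumption, so the last claim of the proposition will follow from the first.

With high probability $U_1,\ldots,U_{K+2}$ are pairwise incomparable. If moreover $\ell_{K+2}>t$, then the first links of their segments form an antichain of vertices with $\hgt\ge t$, and $J_t\ge K+2$. So Lemma~\ref{le:seg} and \eqref{eq:swap} yield
\begin{equation}\label{eq:many}
\lim_{t\downarrow0}\limsup_{n\to\infty}\P(\hgt(o)>s,\,J_t\le K)=0\qquad\text{for all }s>0,\ K\in\mathbb N.
\end{equation}

\emph{Step 2: tips are placed like uniform vertices.} Let $f$ be a function of distance matrices with $f(0)=0$ and $|f|\le1$ that is $1$-Lipschitz for the maximum norm. Let $V_1,\ldots,V_k$ be independent uniform $t$-tips, all equal to $o$ if $J_t=0$. Write $f(U)$ and $f(V)$ for the values of $f$ at the matrices of $(o,U_1,\ldots,U_k)$ and $(o,V_1,\ldots,V_k)$. Put $F_n=\E f(U)$ and $F_n(t)=\E f(V)$. We claim that
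\begin{equation}\label{eq:tips}
e(t):=\limsup_{n\to\infty}|F_n(t)-F_n|\to0\qquad\text{as }t\downarrow0.
\end{equation}
Let $\Omega$ be the event that $J_t\ge1$ and the $2k$ vertices $U_i,V_j$ are pairwise incomparable. Given the tree, each of the events $V_i=V_j$ (for $i\ne j$) and $V_i\preceq U_j$ has probability at most $1/J_t$, because the fringe subtrees of the tips are disjoint. With \eqref{eq:fringe} and \eqref{eq:notanc} we get
\[
\P(\Omega^c,\,J_t\ge K)\le 2k^2/K+o(1).
\]
Swapping $U_i$ with $V_i$ for all $i$ is an involution of $\Omega$. It interchanges $f(U)$ and $f(V)$, and changes $J_t$ by at most $k$. Under $\P^*$, an outcome in $\Omega$ has probability proportional to $J_t^{-k}$. For $J_t\ge K\ge2k$, the involution therefore changes this probability by a factor $1+O(1/K)$, with a constant depending only on $k$. The image of $\Omega\cap\{J_t\ge K\}$ contains $\Omega\cap\{J_t\ge K+k\}$. Finally, $|f(U)|$ and $|f(V)|$ are at most $2s$ if $\hgt(o)\le s$. Altogether,
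\[
|F_n(t)-F_n|\le O(1/K)+4s+2\,\P(\hgt(o)>s,\,J_t\le K+k)+o(1).
\]
Now \eqref{eq:tips} follows from \eqref{eq:many}.

\emph{Step 3: tips are determined by the metric.} Let $T$ and $T'$ be two trees whose edges have length at most $\eps$. Suppose that they are related by a correspondence of distortion at most $\eps$ that matches the roots. Then $H$ changes by at most $\eps$ under the correspondence, and $H(x\wedge y)$ by at most $3\eps/2$.

Let $t>4\eps$, and let $v$ be a $t$-tip of $T$. Choose $x\succeq v$ with $H(x)\ge H(v)+t$, and a corresponding point $x'$. Let $v'$ be the first vertex on the path to $x'$ with $H(v')>H(v)+2\eps$. Then $H(v')\le H(v)+3\eps$, so $\hgt(v')\ge t-4\eps$. If $y'\succeq v'$ corresponds to $y$, then $H(x\wedge y)>H(v)$, and so $y\succeq v$. Thus the fringe subtrees at the vertices $v'$ are disjoint for distinct $v$. Choose a $(t-4\eps)$-tip in each of them. It corresponds to a point within distance $t+\eps$ of $v$. We obtain an injection from the $t$-tips of $T$ to the $(t-4\eps)$-tips of $T'$ that changes mutual distances, and distances to the root, by at most $3t$. For $t>8\eps$, symmetry gives
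\[
J_t(T)\le J_{t-4\eps}(T')\le J_{t-8\eps}(T).
\]
So the injection is a bijection whenever $J_t(T)=J_{t-8\eps}(T)$.

Fix $s>0$ and $\eps\le s/16$. By GH convergence, for all large $n$ and $n'$ we can couple the two trees so that the assumptions of this step hold with probability at least $1-\eps$. The set of $t\in[s,2s]$ with $J_t(T)\ne J_{t-8\eps}(T)$ has Lebesgue measure at most
\[
\int_s^{2s}(J_{t-8\eps}-J_t)\,dt\le8\eps J_{s/2}.
\]
Hence
\[
\frac1s\int_s^{2s}|F_n(t)-F_{n'}(t-4\eps)|\,dt\le6s+2\eps+2\,\E\min\big(1,8\eps J_{s/2}/s\big).
\]
Let $n,n'\to\infty$ and then $\eps\downarrow0$. By Fatou's lemma and $J_{s/2}=O_p(1)$,
\[
\limsup_{n,n'\to\infty}|F_n-F_{n'}|\le6s+2\sup_{t\le2s}e(t).
\]
By \eqref{eq:tips}, the sequence $F_n$ converges. The distance matrices are tight and $f$ was arbitrary, so they converge in distribution.
\end{proof}

\subsection{Proof of necessity in Theorem~\ref{te:main}}
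Assume (1). Let $R_n$ denote $H(U_1)$ in $\mX_n$. By Proposition~\ref{pr:measure}, $R_n/a_n\convd R$ with $\P(R>0)>0$.

\emph{Step 1: $R>0$ almost surely.} Choose $s>0$ with $p:=\P(R>s)/2>0$, and let $0<\kappa<p$. The event
\[
O_n=\{U_1\not\preceq U_2,\ H(U_2)>sa_n\}
\]
has probability at least $p$ for large $n$. On this event, let $w$ and $N$ be as in (BP), and put $R'=H(U_1)-H(w)$. This is the length of the segment of $U_1$ for $k=2$. By Lemma~\ref{le:seg}, with the roles of $U_1$ and $U_2$ exchanged, and by tightness, there are $0<\eps<K$ such that
\[
\P(\eps a_n<R'\le Ka_n\mid O_n)\ge1-\kappa/2\qquad\text{for large }n.
\]
Choose $M_n\to\infty$ so slowly that $M_n\Delta_n=o_p(a_n)$. Since $R'\le N\Delta_n$, we may add the requirement $N>M_n$ to the event and keep a conditional probability of at least $1-\kappa$. The event $O_n$ depends only on the context and its patches. By (BP) there is therefore an admissible $j=j_n>M_n$ with
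\[
\P(\eps a_n<R_j\le Ka_n)\ge1-\kappa .
\]
For large $n$ we also have $\P(R_j>sa_j)\ge p>\kappa$. The two events intersect, so $sa_j<Ka_n$. Hence $\P(R_j/a_j\ge\eps s/K)\ge1-\kappa$. Letting $n\to\infty$ gives $\P(R>0)\ge1-\kappa$, and $\kappa$ was arbitrary. By Lemma~\ref{le:seg}, it follows that for each $k$
\begin{equation}\label{eq:pos}
\lim_{\eps\downarrow0}\limsup_{n\to\infty}\P(\ell_k\le\eps a_n)=0 .
\end{equation}

\emph{Step 2: $q_n$ has a positive limit.} Let $W_n=(H(U_1\wedge U_3)-H(U_1\wedge U_2))/a_n$. By Proposition~\ref{pr:measure}, $W_n$ converges in distribution to some $W$. If $W_n>0$, then $\cE_n$ holds. On $\cE_n$, the segment of $U_1\wedge U_3$ lies between the two nodes $U_1\wedge U_2$ and $U_1\wedge U_3$, so $W_n\ge\ell_3/a_n$. Thus
\[
\P(W_n>\eps)\le q_n\le\P(W_n\ge\eps)+\P(\ell_3<\eps a_n).
\]
With \eqref{eq:pos} we obtain $q_n\to q:=\P(W>0)$.

By \eqref{eq:fringe} and \eqref{eq:pos}, there is $\eps>0$ such that $H(U_1)-H(U_1\wedge U_2)>\eps a_n$ with probability at least $3/4$ for large $n$. By GH tightness there is $J$ such that, with probability at least $7/8$, the vertices can be partitioned into $J$ cells of $\tilde d_n$-diameter at most $\eps a_n$. Given such a partition, the cell of $U_1$ has mass less than $1/(8J)$ with probability at most $1/8$. So with probability at least $1/2$ the height difference above exceeds $\eps a_n$ and the cell of $U_1$ has mass at least $1/(8J)$. If in addition $U_3$ falls into this cell, then $\cE_n$ holds. Hence $q\ge1/(16J)>0$.

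\emph{Step 3: conclusion.} Proposition~\ref{pr:tauber} shows that $\w\in\cD_\alpha$ for some $\alpha\in(1,2]$. Lemma~\ref{le:cont} then gives \eqref{eq:A} and
\[
R_n/a_n=c_n\,|U_1|/h_n+o_p(1+c_n).
\]
By \eqref{eq:duq}, $|U_1|/h_n$ converges in distribution to an almost surely positive variable $R^\circ$. Since $R_n/a_n$ is tight, $c_n$ is bounded. Each limit point $c$ of $c_n$ is such that $cR^\circ$ has the law of $R$. So there is only one limit point, and it is positive. This is \eqref{eq:B}. \qed

\subsection{Proof of Theorem~\ref{te:auto}}
By Theorem~\ref{te:main}, it suffices to deduce $\Delta_n=o_p(a_n)$ from the GHP convergence. We may assume that $c=1$. For $j\ge2$ put
\[
G_j^n=|U_1\wedge U_j|/h_n,\qquad\Gamma_j^n=(U_1|U_j)/a_n .
\]
The sequences $(G^n_j)_j$ and $(\Gamma^n_j)_j$ have the same limit law. It is the law of the heights at which independent random points of $\bT_\alpha$ branch off the path from the root to a further random point. These heights are almost surely positive, because the root is a leaf. They are dense in the range of heights along the path, because the measure has full support and is carried by the leaves. It suffices to argue along an arbitrary subsequence on which the two sequences converge jointly, to $(G_j)_j$ and $(\Gamma_j)_j$ say.

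\emph{Step 1: the two sequences have the same ties.} The event $G_2^n<G_3^n$ is $\cE_n$. On it, let $w$ and $N$ be as in (BP). By \eqref{eq:gromov},
\[
a_n(\Gamma_3^n-\Gamma_2^n)\ge(U_1|U_3)-H(w),
\]
and the right side is the product $(U_1|U_3)$ computed in the space on $\cT_n^w$. By (BP), this space is a copy of $\mX_N$ with two uniform vertices, and $\P(\cE_n,\,N\le M)\le M/n$ for each $M$. As $N\to\infty$, the pair formed by the product and the distance of two uniform vertices of $a_N^{-1}\mX_N$ converges to a pair of positive variables. Therefore
\[
\lim_{\eps\downarrow0}\limsup_{n\to\infty}\P\big(\cE_n,\ a_n(\Gamma_3^n-\Gamma_2^n)\le\eps\,d_n(U_1,U_3)\big)=0 .
\]
Since $d_n(U_1,U_3)/a_n$ also has a positive limit, $G_2<G_3$ implies $\Gamma_2<\Gamma_3$ almost surely. These two events have the same probability, so they coincide almost surely. By symmetry, $G_i=G_j$ if and only if $\Gamma_i=\Gamma_j$, almost surely for all $i,j$.

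\emph{Step 2: no long edge on a typical path.} Let $\Delta_n^*$ be the largest length of an edge on the path from $o$ to $U_1$. Fix $\eps,\kappa>0$. There is $k$ such that, with probability at least $1-\kappa$ for large $n$, every subinterval of $[0,H(U_1)/a_n]$ of length $\eps/5$ contains one of $\Gamma_2^n,\ldots,\Gamma_k^n$. Suppose that this holds, and that an edge from $v$ to its child $v'$ on the path is longer than $\eps a_n$. Then there are $i,j\le k$ such that $\Gamma_i^n$ and $\Gamma_j^n$ lie strictly between $H(v)/a_n$ and $H(v')/a_n$ and differ by at least $\eps/5$. By \eqref{eq:gromov}, this forces $U_1\wedge U_i=U_1\wedge U_j=v$, and so $G_i^n=G_j^n$.

The event that $G_i=G_j$ and $|\Gamma_i-\Gamma_j|\ge\eps/5$ for some $i,j\le k$ is closed, and it has probability zero by Step 1. Thus $\limsup\P(\Delta_n^*>\eps a_n)\le\kappa$. That is, $\Delta_n^*=o_p(a_n)$.

\emph{Step 3: no long edge at all.} Suppose that some edge from $v$ to a child $v'$ is longer than $2\eps a_n$. Let $x$ be a vertex with $d_n(v',x)<\eps a_n$. Then $x$ lies in the fringe subtree at some child $v''$ of $v$, and $v''$ is within distance $\eps a_n$ of $v'$. So the edge from $v$ to $v''$ is longer than $\eps a_n$. Let $\mu_n(\eps)$ be the least mass of an open ball of radius $\eps a_n$ in $\mX_n$. We have shown that
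\[
\P(\Delta_n^*>\eps a_n)\ge\E\big[\mu_n(\eps);\ \Delta_n>2\eps a_n\big].
\]
The GHP limit has full support, so $1/\mu_n(\eps)=O_p(1)$. By Step 2, $\P(\Delta_n>2\eps a_n)\to0$. \qed

\subsection{Proofs of the applications}

\begin{proof}[Proof of Corollary~\ref{co:conv}]
Take for $\delta_k$ the metric of a star with unit edges, so that $\mX_n=\cT_n$, $\Delta_n\le1$ and $\eta=1$. The space $a_n^{-1}\cT_n$ has $n$ points at mutual distance at least $1/a_n$. Hence GH convergence forces $a_n\to\infty$, and Theorem~\ref{te:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:fv}]
Apply Theorem~\ref{te:auto} with $a_n=\sqrt n$ and $h_n=\sqrt{2n}/\sigma$. Then \eqref{eq:A} is the tail condition, and $c_n\to\sqrt2\,\E\eta/\sigma$. Under the domination hypothesis, $\E D^2\le\E\xi^2\,\E\chi^2$ and $\E\eta\le\E[\xi D]\le\E\xi^2\,\E\chi$ are both finite.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:poly}]
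(1) All moments of $\xi$ of order less than $\alpha$ are finite, and $p/(p-1)<\alpha$. So $\E\eta\le\E[\xi D]<\infty$ by H\"older's inequality. Since $n/h_n^p\to0$, condition \eqref{eq:A} holds for $a_n=h_n$, and $c_n\to\E\eta$. If $\E D_k^p=O(k^{p\gamma})$ with $\gamma<\alpha-1$, choose $p'\in(\alpha/(\alpha-1),p]$ with $p'\gamma<\alpha$. Then $\E D^{p'}<\infty$.

(2) Let $M(x)=\sum_{k\le x}k\pi_km_k$. By regular variation, for each $K>1$,
\[
\liminf_{x\to\infty}\frac{M(x)}{x^\alpha\P(\xi>x)}\ge\lambda\lim_{x\to\infty}\frac{\E[\xi^\alpha;\,x/K<\xi\le x]}{x^\alpha\P(\xi>x)}=\lambda\alpha\log K .
\]
So the ratio on the left tends to infinity. As $n\P(\xi>b_n)$ has a positive limit, we get $\theta_n:=b_n^\gamma/a_n\to0$. Since $p\gamma>\alpha$, Karamata's theorem gives, for fixed $K$,
\[
n\,\E[(D/a_n)^p;\,\xi\le Kb_n]=O(\theta_n^p).
\]
Hence $n\P(D>\eps a_n)\le n\P(\xi>Kb_n)+o(1)$, and letting $K\to\infty$ yields \eqref{eq:A}. Next, split $\E\min(\eta,a_n)$ according to the size of the patch. This gives
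\[
|c_n-1|\le n\,\E[(D/a_n)^p;\,\xi\le b_n]+\frac{h_n}{a_n}\sum_{b_n<k\le Kb_n}k\pi_km_k+h_n\E[\xi;\,\xi>Kb_n].
\]
For fixed $K$ the first two terms are $O(\theta_n^p)$ and $O(\theta_n)$. By \eqref{eq:tail}, $c_n\to1$. If $\pi_k\sim Ck^{-\alpha-1}$, then $M(b_n)\sim\lambda C\log b_n\sim(\lambda C/\alpha)\log n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:planar}]
We use the block decomposition in \cite[Prop.~6, Thm.~11, Prop.~13]{KSW}. The offspring law is critical with $\pi_k\sim Ck^{-5/2}$, so $h_n$ is asymptotic to a constant times $n^{1/3}$. The patch $\delta_\xi$ is the metric of a Poisson collection of blocks glued at a common vertex. The expected number of these blocks with $k$ vertices is $O(k^{-5/2})$, and each is a uniform $2$-connected planar graph $\mathsf B_k$.

Two results on the uniform connected planar graph with $n$ vertices bound the diameter of $\mathsf B_k$. First, for small $\eps>0$ there is $\kappa>0$ such that its diameter exceeds $n^{1/4+\eps}$ with probability $O(\exp(-n^\kappa))$ \cite[Thm.~1.1]{CFGN}. Second, by the local limit theorem \cite[Thm.~5.4]{GNR} there is a constant $K$ such that, for $n=\lceil Kk\rceil$, its largest block has exactly $k$ vertices with probability of order $k^{-2/3}$. Given this event, the block is a copy of $\mathsf B_k$, and it is an isometric subgraph. It follows that $\E[\operatorname{diam}(\mathsf B_k)^4]=O(k^{4/3})$. Therefore
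\[
\E D^4\le C'\sum_kk^{-5/2}k^{4/3}<\infty ,
\]
and Corollary~\ref{co:poly}(1) applies with $\alpha=3/2$ and $p=4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:loc}]
By \eqref{eq:unif} there are integers $k_n=o(h_n)$ such that, with high probability, every vertex of generation $k_n$ has $H(v)>r_n$. On this event the ball is a function of the tree cut at generation $k_n$ and of the patches in earlier generations. The event itself depends only on these data. By Kersting \cite[Thm.~5]{Ke}, the total variation distance between $\cT_n$ and Kesten's tree, both cut at generation $k_n=o(h_n)$, tends to zero. Given the cut tree, the patches have the same law in both models.
\end{proof}

\end{document}
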